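\documentclass[reprint,amsmath,amssymb,aps,pra,twocolumn]{revtex4-2}

\begin{document}

\title{A test of quantum gravity via nonlocal alpha decay in tungsten}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We use published searches for rare alpha decay to bound the parameter $\alpha_0$ of the generalized uncertainty principle that is linear in momentum. In three dimensions this correction makes the kinetic energy nonlocal. We show that an alpha particle then escapes through a Coulomb barrier at a rate proportional to the eighth power of its energy, with no Gamow suppression. The rate involves one nuclear amplitude, which we bound from below for a broad class of potentials and calibrate on the observed decay of $^{180}$W. Within the cluster model, the absence of alpha decay in $^{182}$W gives $|\alpha_0|\lesssim4\times10^{2}$ throughout this class, and about $10$ to $10^{2}$ for specific wells. The more conservative value is seven orders of magnitude below the projected reach of xenon magnetometry with existing technology, and five orders below its near-future reach. For the more favorable wells, an exposure of 10~kg\,yr would probe $\alpha_0\sim1$.
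\end{abstract}

\maketitle

\section{Introduction}

Many approaches to quantum gravity (QG) predict a minimum length, whose low-energy effects can be described by a generalized uncertainty principle (GUP). In the model of Ali, Das and Vagenas \cite{ADV09,ADV11}, the physical position and momentum are related to canonical operators by
\begin{equation}
\mathbf x=\mathbf x_0,\qquad \mathbf p=\mathbf p_0\left(1-ap_0+\cdots\right),\qquad a=\frac{\alpha_0}{M_pc},
\label{eq:gup}
\end{equation}
where $p_0=|\mathbf p_0|$, $M_p$ is the Planck mass and $\alpha_0$ is dimensionless. The kinetic energy of a particle of mass $m$ acquires the term $-ap_0^3/m$. A minimum length equal to the Planck length corresponds to $\alpha_0\sim1$.

Laboratory experiments on microscopic particles remain far from this value. Atom recoil gives $\alpha_0\lesssim10^{14}$ \cite{Gao}, and the Lamb shift gives $10^{10}$ \cite{ADV11}. The tightest such bound that we know of is $10^{8}$, from the magnetic moment of the muon \cite{DasMann}. Maldaner et al.\ \cite{Maldaner} and Fridman et al.\ \cite{Fridman} applied Eq.~\ref{eq:gup} to the momentum of a whole nucleus, and proposed to search for the resulting velocity dependence of the Larmor frequency of $^{129}$Xe. Their projected reach is $10^{10}$ with existing technology and $10^{8}$ with near-future lasers. A recent proposal based on the timing of light pulses projects $7\times10^{8}$ \cite{Wang}.

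Numerically stronger limits exist in the ultrarelativistic regime. Photon arrival times from gamma-ray bursts give $\alpha_0\lesssim0.05$ in the present normalization \cite{Wang}, and cosmic rays strongly constrain cubic dispersion relations of nuclei \cite{Saveliev}. These limits require a relativistic extension of the model, and we do not improve on them. Our subject is the one addressed in Refs.~\cite{Maldaner,Fridman}, namely slow nuclei in the laboratory.

Here we keep the GUP of those works and change the observable. The operator $p_0^3$ is not a polynomial in the components of the momentum, so it connects distant points with an amplitude that falls only as a power of their separation. It can therefore drive a decay that ordinary quantum mechanics suppresses exponentially. Such a decay can be sought by counting events in a large sample, and no small frequency shift has to be resolved.

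Earlier studies of alpha decay under a GUP found small corrections to the Gamow exponent \cite{Blado,Deformed}. The tunneling calculation of Ref.~\cite{ADV11} is one-dimensional and treats $p_0^3$ as a third derivative, which removes the effect considered here. Power-law tails of bound states are known for other nonanalytic kinetic energies \cite{CMS}, and numerical evidence for power-law transmission through a rectangular barrier has been reported in fractional quantum mechanics \cite{Fractional}. Our contributions are the decay rate for the GUP with a Coulomb barrier, a lower bound on the nuclear amplitude that enters it, and the resulting limit on $\alpha_0$.

In Section~\ref{sec:method} we derive the decay rate and the sensitivity of a counting experiment. In Section~\ref{sec:param} we collect the measured inputs and constrain the nuclear amplitude. In Section~\ref{sec:results} we obtain the bound and discuss its scope. We find that data published in 2004 already imply $|\alpha_0|\lesssim4\times10^2$.

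\section{Methodology and Sensitivity Estimation}
\label{sec:method}

\subsection{Experimental Methodology}

Several abundant nuclides are unstable against alpha emission but have unobservably long half-lives. For $^{182}$W the energy release is 1.76~MeV and the predicted half-life exceeds $10^{32}$~yr \cite{Belli}. A scintillating CaWO$_4$ bolometer contains this isotope in its active volume. It records the total decay energy and separates alpha events from beta and gamma events by their light yield \cite{Cozzini}. The QG signal is a narrow line in the alpha band at a known energy.

We calculate its strength from two assumptions.
\begin{enumerate}
\item Equation~\ref{eq:gup} holds for the momentum of a nucleus, as in Refs.~\cite{Maldaner,Fridman}. The potential energy is unchanged, as in Ref.~\cite{ADV11}.
\item The ground-state decay of an even-even nucleus follows the cluster model, in which an alpha particle and the daughter nucleus move in an $s$ wave of a local central potential \cite{BMP,Rasmussen}.
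\end{enumerate}
As in Ref.~\cite{Fridman}, momenta refer to the laboratory. Appendix~\ref{app:frame} estimates the effect of choosing another frame.

\subsection{Decay Signal Model}

For a parent at rest, the two fragments have opposite canonical momenta. Their GUP terms add, and the radial Hamiltonian is $H_0+H_1$, with
\begin{equation}
H_0=-\frac{\hbar^2}{2\mu}\frac{d^2}{dr^2}+V(r),\qquad H_1=-\frac{a}{\mu}\,p_0^3 .
\end{equation}
Here $\mu$ is the reduced mass. Beyond the range of the nuclear force $V=C/r$, where $C=2Ze^2/4\pi\epsilon_0$ and $Z$ is the charge number of the daughter. For a decay energy $E$, the wave number $k$, the outer turning point $r_t$ and the Sommerfeld parameter $\eta$ are
\begin{equation}
k=\frac{\sqrt{2\mu E}}{\hbar},\qquad r_t=\frac CE,\qquad 2\eta=kr_t .
\end{equation}
For $^{182}$W, $r_t=116$~fm, which is more than ten times the nuclear radius.

Let $u(r)$ be the unperturbed radial function in the nuclear region, cut off deep under the barrier. It is normalized so that $\int u^2dr$ is the probability of finding the cluster. We define its moments
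\begin{equation}
M_n=\int r^n u(r)\,dr .
\end{equation}
In an $s$ wave, $p_0^2$ acts as $-\hbar^2d^2/dr^2$ on the odd extension of $u$ to negative $r$. Hence $p_0^3$ acts on that extension as the Fourier multiplier $\hbar^3|k'|^3$. Its kernel at separation $x\neq0$ is
\begin{equation}
\frac{\hbar^3}{\pi}\lim_{\delta\to0^+}\mathrm{Re}\int_0^\infty k'^3e^{ik'x-\delta k'}dk'=\frac{6\hbar^3}{\pi x^4}.
\end{equation}
Outside the support of $u$ we therefore have
\begin{align}
(p_0^3u)(r)&=\frac{6\hbar^3}{\pi}\int\left[\frac1{(r-s)^4}-\frac1{(r+s)^4}\right]u(s)\,ds\nonumber\\
&=\frac{48\hbar^3}{\pi}\left(\frac{M_1}{r^5}+\frac{5M_3}{r^7}+\cdots\right).
\label{eq:tail}
\end{align}
The perturbation thus reaches across the whole barrier.

Let $F$ and $G$ be the regular and irregular $s$-wave Coulomb functions, with $F'G-FG'=k$. The decaying solution of $(H_0+H_1)\psi=E\psi$ tends to $\mathcal A\,(G+iF)$ at large $r$, and its outgoing flux gives the width
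\begin{equation}
\Gamma=\frac{\hbar^2k}{\mu}|\mathcal A|^2 .
\label{eq:flux}
\end{equation}
In the Coulomb region the equations for $\psi$ and $F$ imply $(F'\psi-F\psi')'=-(2\mu/\hbar^2)FH_1\psi$. Integrating outward from a radius $b$ deep under the barrier yields
\begin{equation}
\mathcal A=\frac{(F'\psi-F\psi')_{r=b}}{k}-\frac{2\mu}{\hbar^2k}\int_b^\infty FH_1\psi\,dr .
\label{eq:amp}
\end{equation}
The first term is the ordinary Gamow amplitude $\mathcal A_0$. To first order in $a$, the second term $\mathcal A_{\rm QG}$ is evaluated with $\psi=u$. Both identifications hold up to exponentially small corrections, which are estimated in Appendix~\ref{app:coulomb}. There we also derive
\begin{equation}
J_n\equiv\int_b^\infty\frac{F}{r^n}\,dr=\frac{\sqrt{2\pi\eta}}{k\,r_t^{\,n}}\left[1+\frac{n(n^2-1)}{12\eta^2}+\cdots\right].
\label{eq:Jn}
\end{equation}
Combining Eqs.~\ref{eq:tail}, \ref{eq:amp} and \ref{eq:Jn} gives
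\begin{equation}
\mathcal A_{\rm QG}=\frac{96\,a\hbar M_1\sqrt{2\pi\eta}}{\pi k^2r_t^5}
\left[1+\frac{5M_3}{M_1r_t^2}+\frac{10}{\eta^2}+\cdots\right].
\label{eq:AQG}
\end{equation}
The two corrections in the bracket are positive (see Appendix~\ref{app:bound}) and add about 3\% for $^{182}$W, so it is conservative to drop them. When $\mathcal A_0$ is negligible, Eq.~\ref{eq:flux} becomes
\begin{equation}
\Gamma_{\rm QG}=\frac{4608}{\pi}\left(\frac{\alpha_0\hbar^3M_1}{M_pc\,\mu}\right)^2\frac{E^8}{C^9}.
\label{eq:main}
\end{equation}

Equation~\ref{eq:main} contains no exponential factor. At low enough energy it replaces the Geiger--Nuttall law by a power law. Higher orders in $a$ are smaller by a factor of order $a$ times the nuclear momentum, about $10^{-19}\alpha_0$. This is negligible over the whole range left open by Ref.~\cite{Gao}. The quadratic GUP term adds the local operator $p_0^4$, which produces no tail of the form of Eq.~\ref{eq:tail}.

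\subsection{Counting and Sensitivity Model}

It is convenient to write the half-life $\hbar\ln2/\Gamma_{\rm QG}$ as
\begin{equation}
T_{\rm QG}=T_1\left(\frac{1~\mathrm{fm}^{3/2}}{\alpha_0M_1}\right)^2,
\end{equation}
where $T_1$ depends only on $\mu$, $Z$ and $E$. Suppose that $N$ nuclei are observed for a time $t$, and that more than $n_{90}$ signal events are excluded at 90\% confidence. The half-life limit is $T_{\rm lim}=Nt\ln2/n_{90}$, and therefore
\begin{equation}
|\alpha_0M_1|<\sqrt{T_1/T_{\rm lim}}\ \mathrm{fm}^{3/2}.
\label{eq:sens}
\end{equation}
If no event is seen, $n_{90}=2.3$. For an expected background $n_b\gg1$, $n_{90}\approx1.3\sqrt{n_b}+1$.

\section{Measured and Constrained Parameter Values}
\label{sec:param}

The CRESST collaboration observed the alpha decay of $^{180}$W and set limits on the other tungsten isotopes \cite{Cozzini}. These results and the other inputs are listed in Table~\ref{tab:lit}. The energy $E$ is the atomic $Q$ value plus the electron screening correction, which is 26~keV for tungsten and 30~keV for lead \cite{Rasmussen}. For tungsten we use $\mu c^2=3645$~MeV and $C=207.35$~MeV\,fm, so that
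\begin{equation}
\frac{\hbar^3}{M_pc\,\mu}=1.727\times10^{-19}~\mathrm{MeV\,fm^3}.
\end{equation}
The predicted ordinary amplitude for $^{182}$W is less than $10^{-5}$ of the amplitude at the experimental limit, so Eq.~\ref{eq:main} applies.

\begin{table}
\caption{Parameter values taken from the literature. Limits are at 90\% confidence.}
\label{tab:lit}
\begin{ruledtabular}
\begin{tabular}{lccc}
Nuclide & $Q$ (MeV) & Half-life (yr) & Ref.\\
\hline
$^{180}$W & 2.515 & $(1.8\pm0.2)\times10^{18}$ & \cite{Cozzini,Belli}\\
$^{182}$W & 1.764 & $>7.7\times10^{21}$ & \cite{Cozzini,Belli}\\
$^{184}$W & 1.649 & $>8.9\times10^{21}$ & \cite{Cozzini,Belli}\\
$^{186}$W & 1.116 & $>8.2\times10^{21}$ & \cite{Cozzini,Belli}\\
$^{204}$Pb & 1.969 & $>1.4\times10^{20}$ & \cite{Belli}\\
\end{tabular}
\end{ruledtabular}
\end{table}

The remaining input is $M_1$. We avoid calculating the cluster probability by using the measured width of $^{180}$W, $\Gamma_0=8.03\times10^{-48}$~MeV. Beyond the nuclear force, $u$ equals $u_C=\mathcal A_0G$. Equation~\ref{eq:flux} and the WKB form of $G$, which is accurate to about 1\% here, give
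\begin{equation}
u_C(r)^2=\frac{\mu\Gamma_0}{\hbar^2\kappa(r)}\,e^{2S(r)},
\label{eq:calib}
\end{equation}
where, with $\rho=r/r_t$,
\begin{align}
\kappa&=k\sqrt{1/\rho-1},\nonumber\\
S&=2\eta\left[\arccos\sqrt\rho-\sqrt{\rho(1-\rho)}\right].
\label{eq:S}
\end{align}
For $^{180}$W, $k=0.6897$~fm$^{-1}$, $r_t=81.60$~fm and $2\eta=56.28$. Table~\ref{tab:calc} lists the values that we need.

\begin{table}
\caption{Values calculated for $^{180}$W from Table~\ref{tab:lit} and Eq.~\ref{eq:calib}.}
\label{tab:calc}
\begin{ruledtabular}
\begin{tabular}{cccc}
$r$ (fm) & $\kappa$ (fm$^{-1}$) & $2S$ & $u_C$ (fm$^{-1/2}$)\\
\hline
7.41 & 2.183 & 110.02 & 0.455\\
8.00 & 2.092 & 107.50 & 0.132\\
8.83 & 1.980 & 104.12 & 0.0251\\
9.00 & 1.959 & 103.45 & 0.0180\\
\end{tabular}
\end{ruledtabular}
\end{table}

Inside the nucleus $u$ has about ten nodes, so we must exclude a cancellation in $M_1$. We set $R=9$~fm and consider all potentials with the following properties.
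\begin{enumerate}
\item[(i)] There is a single inner turning point $r_1$, and $r^{-4/3}(E-V)$ does not increase for $0<r<r_1$.
\item[(ii)] The two outermost nodes $z_{n-1}<z_n$ of $u$ satisfy $2z_n-z_{n-1}\le R$.
\item[(iii)] For $r\ge R$ the nuclear part of the potential obeys $0\le-V_N\le V_Re^{-(r-R)/d}$, with $V_R=20$~MeV and $d=0.65$~fm.
\end{enumerate}
Condition (i) includes every well that rises monotonically toward its edge. It also allows the low central bump produced by the Coulomb potential. Condition (ii) places the last node at least one lobe width inside $R$. Condition (iii) includes the optical potentials of Igo \cite{Igo} and of McFadden and Satchler \cite{MS}. Their depths at 9~fm are 16 and 18~MeV, and their diffuseness parameters are 0.574 and 0.52~fm.

In Appendix~\ref{app:bound} we prove that, under (i) and (ii), the region $r<R$ makes a nonnegative contribution to $M_1$. Bounding the remainder with (iii) gives
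\begin{equation}
M_1(^{180}\mathrm W)\ge0.06~\mathrm{fm}^{3/2}.
\label{eq:Mbound}
\end{equation}
This estimate discards the surface peak of $u$. The solvable wells of Appendix~\ref{app:wells} retain the peak and give values from 0.2 to 2~fm$^{3/2}$.

Finally, the amplitude has to be carried over from $^{180}$W to $^{182}$W. We write
\begin{equation}
M_1(^{182}\mathrm W)^2=\xi\,M_1(^{180}\mathrm W)^2 .
\end{equation}
Alpha formation probabilities of even-even nuclei vary smoothly away from closed shells \cite{Qi}, so $\xi\approx1$ is expected. We allow for a reduction by a factor of two and assume $\xi\ge1/2$.

\section{Choice of Isotope, Detection Bounds and Discussion}
\label{sec:results}

\subsection{Choice of Isotope}

The QG rate grows as $E^8$, while the ordinary rate grows much faster. The best nuclide is therefore an abundant one whose decay energy is high, but still too low for ordinary decay to be seen. Table~\ref{tab:iso} applies Eq.~\ref{eq:sens} to four such nuclides. The strongest constraint comes from $^{182}$W,
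\begin{equation}
|\alpha_0M_1|<17~\mathrm{fm}^{3/2}\qquad(90\%\ \text{confidence}).
\label{eq:product}
\end{equation}
This inequality does not use conditions (i)--(iii) or the value of $\xi$.

\begin{table}
\caption{Bounds on $|\alpha_0M_1|$, in fm$^{3/2}$.}
\label{tab:iso}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Nuclide & $E$ (MeV) & $r_t$ (fm) & $T_1$ (yr) & Bound\\
\hline
$^{182}$W & 1.790 & 115.8 & $2.2\times10^{24}$ & 17\\
$^{184}$W & 1.675 & 123.8 & $3.8\times10^{24}$ & 21\\
$^{186}$W & 1.142 & 181.6 & $8.1\times10^{25}$ & 99\\
$^{204}$Pb & 1.999 & 115.3 & $2.4\times10^{24}$ & 130\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Calculation Results}

Table~\ref{tab:res} converts Eq.~\ref{eq:product} into limits on $\alpha_0$. The least favorable case combines Eq.~\ref{eq:Mbound} with $\xi=1/2$ and gives our main result,
\begin{equation}
|\alpha_0|\lesssim4\times10^{2}.
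\label{eq:result}
\end{equation}

\begin{table}
\caption{Cluster amplitude of $^{180}$W, in fm$^{3/2}$, and the resulting upper bounds on $|\alpha_0|$.}
\label{tab:res}
\begin{ruledtabular}
\begin{tabular}{lccc}
Potential & $M_1$ & $\xi=1$ & $\xi=1/2$\\
\hline
Sharp edge, $r_1=7.41$~fm & 2.0 & 8 & 12\\
Diffuse edge, $r_1=8.00$~fm & 0.96 & 18 & 25\\
Igo, $r_1=8.83$~fm & 0.22 & 78 & 110\\
Any well obeying (i)--(iii) & $\ge0.06$ & 280 & 400\\
\end{tabular}
\end{ruledtabular}
\end{table}

The calibration treated the decay of $^{180}$W as ordinary, and this is self-consistent. By Eq.~\ref{eq:main}, the QG width of $^{180}$W is at most $2(2.541/1.790)^8=33$ times that of $^{182}$W. It is therefore below 0.8\% of the observed width, and interference changes the inferred $\mathcal A_0$ by at most 9\%. Two effects that we omitted would tighten the bound by about the same total. One is the bracket in Eq.~\ref{eq:AQG} (3\%). The other is the later and more precise $^{180}$W half-life of $1.59\times10^{18}$~yr \cite{Belli} (6\%).

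Equation~\ref{eq:result} has a direct consequence for magnetometry. For a $^{129}$Xe atom moving at 300~m/s, the fractional Larmor shift $\alpha_0mv/M_pc$ is at most $4\times10^{-21}$. The best sensitivity projected in Ref.~\cite{Maldaner} is $10^{-15}$. The conclusion becomes stronger if $\alpha_0$ decreases with the mass of a composite particle, since 98\% of $H_1$ comes from the alpha particle.

A dedicated search could go further. One kilogram of natural CaWO$_4$ contains $5.5\times10^{23}$ nuclei of $^{182}$W. With $n_{90}=2.3$, the exposure of 16.875~kg\,d used in Ref.~\cite{Cozzini} reproduces the published limit. A background-free exposure of 10~kg\,yr would reach $|\alpha_0M_1|=1.2$~fm$^{3/2}$. For $\xi=1$ and the three wells of Table~\ref{tab:res}, this corresponds to $\alpha_0=0.6$, 1.2 and 5.

Background would reduce this gain only moderately. The run with surface contamination in Ref.~\cite{Cozzini} had 0.087 counts per 100~keV per kg\,d. That rate gives $n_b\approx44$ in a 14~keV window, and the reach is still $2.4$~fm$^{3/2}$. A candidate signal could be checked in the same crystal. For equal amplitudes, Eq.~\ref{eq:main} predicts rates per nucleus in the ratio $1:0.59:0.027$ for $^{182}$W, $^{184}$W and $^{186}$W, whereas the ordinary rates of the first two differ by about three orders of magnitude \cite{Belli}.

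The bound depends on the stated models. It applies to Eq.~\ref{eq:gup} with $p_0=|\mathbf p_0|$, imposed on nuclei. It does not apply to variants that replace $p_0$ by a local operator, or that impose the GUP only on individual nucleons or quarks. On the nuclear side, $\xi\ge1/2$ is an assumption based on systematics. Tungsten is also deformed, which our spherical model includes only through the calibration, and we have not carried out a coupled-channels calculation. The nearly spherical $^{204}$Pb gives a limit on $|\alpha_0M_1|$ that is only eight times weaker.

The result is insensitive to how the cluster dissolves inside the nucleus. Suppose that $H_1$ is replaced by $\chi H_1\chi$, where $\chi(r)$ rises monotonically from 0 in the interior to 1 at $R$. Then $M_1$ becomes $\int r\chi u\,dr$, and Appendix~\ref{app:bound} shows that Eq.~\ref{eq:Mbound} still holds.

\section{Conclusion}

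We have shown that the linear GUP opens a path through the Coulomb barrier that carries no Gamow suppression, and we have calculated the resulting alpha decay rate in closed form. The rate depends on a single moment of the cluster wave function. We bounded this moment from below and normalized it to the measured decay of $^{180}$W. Within the cluster model, the existing limit on the decay of $^{182}$W then gives $|\alpha_0|\lesssim4\times10^2$, and specific wells give values between about $10$ and $10^2$. The conservative bound is five orders of magnitude below both the tightest laboratory bound known to us and the near-future projection for xenon magnetometry. Longer exposures of existing detectors could approach $\alpha_0\sim1$.

\appendix

\section{Coulomb integrals}
\label{app:coulomb}

The regular Coulomb function is \cite{DLMF}
\begin{equation}
F=C_0\,kr\,e^{-ikr}\,{}_1F_1(1-i\eta;2;2ikr),
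\end{equation}
with $C_0^2=2\pi\eta/(e^{2\pi\eta}-1)$. We use the Laplace transform
\begin{equation}
\int_0^\infty e^{-st}\,t\,{}_1F_1(\gamma;2;2it)\,dt=s^{\gamma-2}(s-2i)^{-\gamma}
\end{equation}
with $\gamma=1-i\eta$ and $s=i+\lambda/k$. Writing $\lambda=k\tan\theta$ and dropping a relative correction of order $e^{-2\pi\eta}$, we find
\begin{equation}
\int_0^\infty e^{-\lambda r}F\,dr=\frac{\sqrt{2\pi\eta}}{k}\cos^2\theta\;e^{-2\eta\theta}.
\label{eq:laplace}
\end{equation}
The Gamow factor in $C_0$ has canceled.

Next we define
\begin{equation}
g_n(r)=\frac1{(n-1)!}\int_0^\Lambda\lambda^{n-1}e^{-\lambda r}d\lambda .
\end{equation}
This function is bounded at the origin, and for $r\ge b\gg n/\Lambda$ it equals $r^{-n}$ up to an exponentially small error. Since $F$ is exponentially small for $r<b$, we may replace $J_n$ by $\int_0^\infty Fg_n\,dr$. Equation~\ref{eq:laplace} then gives
\begin{equation}
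J_n\simeq\frac{\sqrt{2\pi\eta}\,k^{n-1}}{(n-1)!}\int_0^{\theta_\Lambda}\tan^{n-1}\theta\;e^{-2\eta\theta}d\theta ,
\end{equation}
where $\tan\theta_\Lambda=\Lambda/k$. Inserting $\tan^{n-1}\theta=\theta^{n-1}[1+(n-1)\theta^2/3+\cdots]$ and applying Watson's lemma yields Eq.~\ref{eq:Jn}.

To estimate the neglected terms for $^{182}$W, we take $b=40$~fm and $\Lambda=1$~fm$^{-1}$, and cut $u$ off smoothly near 30~fm. Equation~\ref{eq:S} gives $S=68$, 40 and 31 at $r=9$, 30 and 40~fm.

First, $F\lesssim e^{-31}$ for $r<b$, while $\int_0^\infty g_5\,dr=\Lambda^4/96$ and $J_5=1.2\times10^{-9}$~fm$^{-4}$. Replacing $r^{-5}$ by $g_5$ therefore changes $J_5$ by less than one part in $10^6$. Second, the power-law tail of $\psi$ enters the boundary term of Eq.~\ref{eq:amp} only after multiplication by $F(b)$ or $F'(b)$, which are of order $e^{-31}$. Third, the unperturbed solution beyond the cutoff is smaller than its surface value by a factor $e^{-28}$, which the variation of the power-law kernel cannot offset. Outside the barrier this part is the ordinary outgoing wave, and $H_1$ only shifts its wave number by the fraction $a\hbar k$.

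\section{Lower bound on the cluster amplitude}
\label{app:bound}

We first show that conditions (i) and (ii) imply
\begin{equation}
\int_0^\infty h\,r u\,dr\ \ge\ \int_R^\infty h\,r u\,dr
\label{eq:lemma}
\end{equation}
for every nonnegative, nondecreasing function $h(r)$, where $u$ is taken positive beyond its last node. The choices $h=1$, $r^2$ and $\chi$ cover the uses in the main text. The proof adapts Makai's comparison of successive lobes of a Sturm--Liouville function \cite{Makai}.

Let $K^2=2\mu(E-V)/\hbar^2$, so that $u''+K^2u=0$. We set $x=\frac35r^{5/3}$ and $v=r^{1/3}u$. Then $ru\,dr=v\,dx$ and
\begin{equation}
\frac{d^2v}{dx^2}+qv=0,\qquad q=r^{-4/3}\left(K^2+\frac{4}{9r^2}\right).
\end{equation}
By (i), $q$ does not increase inside the well. Under the barrier $K^2<0$, so $q$ is smaller there than anywhere in the well. Because $u$ decays through the barrier, all its nodes lie in the well. If it has none, Eq.~\ref{eq:lemma} is immediate.

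Otherwise, let $0=x_0<x_1<\dots<x_n$ be the zeros of $v$, and let $l_j=x_j-x_{j-1}$. For $0<t<l_j$ define $f(t)=|v(x_j-t)|$ and $g(t)=|v(x_j+t)|$. As long as $g$ has not returned to zero,
\begin{equation}
(g'f-gf')'=\left[q(x_j-t)-q(x_j+t)\right]fg\ge0 .
\end{equation}
Both functions vanish at $t=0$ with equal slopes. Hence $g/f$ starts at 1 and does not decrease, and $g\ge f$ on the whole interval. Each lobe, reflected about its outer zero, thus lies under the next lobe.

It follows that the areas $A_j=\int_{x_{j-1}}^{x_j}h|v|\,dx$ do not decrease with $j$, and that
\begin{align}
\int_0^{x_n}hv\,dx&=-A_n+A_{n-1}-\cdots\nonumber\\
&\ge-A_n\ge-\int_{x_n}^{x_n+l_n}hv\,dx .
\end{align}
Since $r$ is a concave function of $x$, the point $x_n+l_n$ has $r\le2z_n-z_{n-1}$, which is at most $R$ by (ii). The function $v$ is positive beyond $x_n$, so Eq.~\ref{eq:lemma} follows.

We now bound $u$ for $r\ge R$. Write $u=u_Cw$ and $U=-2\mu V_N/\hbar^2\ge0$. The radial equation becomes $(u_C^2w')'=-Uu_C^2w$, with $w=1$ beyond the range of the nuclear force. We take this range to be 15~fm, where (iii) gives $|V_N|\le2$~keV. Two integrations yield
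\begin{equation}
1-w(r)=\int_r^\infty\!ds\int_s^\infty\!dt\;U(t)\,w(t)\,\frac{u_C(t)^2}{u_C(s)^2}.
\label{eq:volterra}
\end{equation}
Between 9 and 15~fm, Eq.~\ref{eq:calib} gives
\begin{equation}
y_-=1.4~\mathrm{fm}^{-1}\le-\frac{u_C'}{u_C}\le y_+=1.96~\mathrm{fm}^{-1}.
\end{equation}
Moving inward, Eq.~\ref{eq:volterra} shows that $w\le1$ for as long as $w$ stays positive. Inserting $w\le1$, condition (iii) and $u_C(t)/u_C(s)\le e^{-y_-(t-s)}$, we obtain
\begin{equation}
w(r)\ge1-\varepsilon\,e^{-(r-R)/d},\quad
\varepsilon=\frac{2\mu V_R}{\hbar^2}\frac{d^2}{1+2y_-d}=0.56 .
\end{equation}
Because $\varepsilon<1$, $w$ does stay positive down to $R$. Finally, $u_C(r)\ge u_C(R)e^{-y_+(r-R)}$. With $y_*=y_++1/d=3.50$~fm$^{-1}$, Eq.~\ref{eq:lemma} gives
\begin{align}
M_1&\ge u_C(R)\left[\frac R{y_+}+\frac1{y_+^2}-\varepsilon\left(\frac R{y_*}+\frac1{y_*^2}\right)\right]\nonumber\\
&=0.0180\times3.36~\mathrm{fm}^{3/2},
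\end{align}
which is Eq.~\ref{eq:Mbound}.

\section{Solvable wells}
\label{app:wells}

In these examples we treat the Coulomb potential as constant across the nuclear surface and set $\kappa=\kappa(r_1)$. The results are model estimates, and Eq.~\ref{eq:result} does not depend on them.

For a sharp edge, as in Ref.~\cite{BMP}, $u\propto\sin Kr$ for $r<r_1$ and $u=u_C(r_1)e^{-\kappa(r-r_1)}$ outside, with $K\cot Kr_1=-\kappa$. Direct integration gives
\begin{align}
M_1&=u_C(r_1)\,(1+\kappa r_1)\left(\frac1{\kappa^2}+\frac1{K^2}\right),\\
\int u^2dr&=\frac{u_C(r_1)^2}{2}\left(r_1+\frac1\kappa\right)\left(1+\frac{\kappa^2}{K^2}\right).
\end{align}
With ten nodes and unit cluster probability, the measured width requires $r_1=7.41$~fm and $K=4.51$~fm$^{-1}$. Then $M_1=2.0$~fm$^{3/2}$.

For an exponential edge of diffuseness $d$, the radial equation is $u''=\kappa^2[1-e^{-(r-r_1)/d}]u$. With $\nu=2\kappa d$, the solution that tends to $u_C$ is the Bessel function
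\begin{equation}
u=u_C(r_1)\,\Gamma(\nu+1)\left(\frac2\nu\right)^{\!\nu}\mathrm J_\nu\!\left(\nu e^{-(r-r_1)/2d}\right).
\end{equation}
The rapidly oscillating interior contributes little to $M_1$, so we replace the weight $r$ by $r_1$. Using $\int_0^\infty\mathrm J_\nu(z)\,dz/z=1/\nu$, we obtain
\begin{equation}
M_1\simeq\Gamma(\nu+1)\left(\frac2\nu\right)^{\!\nu}\frac{r_1u_C(r_1)}{\kappa}.
\end{equation}
The choice $r_1=8.00$~fm and $d=0.60$~fm gives $M_1=0.96$~fm$^{3/2}$. Igo's potential \cite{Igo} is $V_N=-1100\exp[-(r-1.17A^{1/3})/0.574]$~MeV, with $r$ in fm and $A=176$. It has $r_1=8.83$~fm and gives $M_1=0.22$~fm$^{3/2}$. In all three examples $2z_n-z_{n-1}\le8.4$~fm, so condition (ii) holds.

\section{Dependence on the reference frame}
\label{app:frame}

Equation~\ref{eq:gup} singles out a rest frame. If the laboratory moves through it with velocity $\mathbf v$, then
\begin{equation}
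H_1=-a\sum_{j=1,2}\frac{|\mathbf p_0+\hbar\mathbf k_j|^3}{m_j},
\end{equation}
where $\hbar\mathbf k_1=m_1\mathbf v$ for the alpha particle and $\hbar\mathbf k_2=-m_2\mathbf v$ for the daughter. The three-dimensional kernel of $p_0^3$ is $12\hbar^3/\pi^2r^6$, and a shift of momentum multiplies it by a plane wave. For the cluster wave function $\phi=u/(\sqrt{4\pi}\,r)$ we find, at large $r$,
\begin{equation}
H_1\phi\simeq-\frac{12a\hbar^3}{\pi^2r^6}\sum_j\frac{\tilde\phi(k_j)}{m_j}\,e^{-i\mathbf k_j\cdot\mathbf r},
\end{equation}
where $\tilde\phi(k)=\sqrt{4\pi}\,k^{-1}\!\int u\sin kr\,dr$.

We estimate the width in the semiclassical reflection approximation \cite{Condon}. A source $s(r)e^{-i\mathbf k_j\cdot\mathbf r}$ with slowly varying $s$ gives
\begin{equation}
\Gamma\simeq2\pi\int d^3r\,|s|^2\,\delta\!\left(E-\frac Cr-\frac{\hbar^2k_j^2}{2\mu}\right).
\end{equation}
At $\mathbf v=0$ this reproduces Eq.~\ref{eq:main}, including the coefficient $4608/\pi$, which is an independent check of that result.

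For the rest frame of the cosmic microwave background, $v=370$~km/s and $k_1=0.023$~fm$^{-1}$. The energy is shifted by 3~keV, and $\tilde\phi$ changes by less than 1\%. The daughter term changes strongly, but it supplies only 2\% of the amplitude. In this estimate the width changes by less than 10\%, and the bound on $\alpha_0$ by less than 5\%.

\end{document}
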